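\documentclass[a4paper,10pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\IS}{\mathrm{I}\Sigma}
\newcommand{\BS}{\mathrm{B}\Sigma}
\newcommand{\NB}{\mathrm{NB}}
\newcommand{\Reg}{\mathrm{Reg}_3}
\newcommand{\SSy}{\mathrm{SSy}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\tuple}[1]{\langle#1\rangle}

\title{How much induction is needed \\ for Lachlan's nonbounding theorem?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lachlan's nonbounding theorem, a standard example of the $0'''$-priority method, says that some nonzero computably enumerable degree bounds no minimal pair. We determine its strength over the collection scheme $\BS_3$: it is equivalent to the existence of a regular $\Sigma_3$-set that is not $\Delta_3$. It follows that the theorem is provable in $\IS_3$, is not provable in $\BS_3$, and does not imply $\IS_3$ over $\BS_3$.

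When $\IS_3$ fails, the truth value of the theorem is determined by the coded subsets of any proper $\Sigma_3$-definable cut. In particular, if $\omega$ is such a cut, then every nonzero computably enumerable degree bounds a minimal pair exactly if the standard system of the model is closed under the Turing jump.
\end{abstract}

Priority arguments are traditionally classified as $0'$-, $0''$- or $0'''$-arguments, according to the oracle needed to see how their requirements are met. A basic problem of reverse recursion theory is to find out whether this classification reflects the amount of induction needed to prove the resulting theorems. See \cite{cly} for a survey.

Much is known about the first two levels. Over $\BS_1+\exp$, the Friedberg--Muchnik theorem is provable \cite{cm92}, while the Sacks splitting theorem is equivalent to $\IS_1$ \cite{myt,mourad}; for recent work on splitting, see \cite{lps}. Over $\BS_2$, the existence of a maximal set is equivalent to $\IS_2$ \cite{cy}, and Chong, Qian, Slaman and Yang \cite{cqsy} proved the same for the existence of a minimal pair of computably enumerable (c.e.) degrees.

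Less is known about the third level. Mytilinaios and Slaman \cite{ms} used models with large standard systems to show that no $\BS_n$ proves the properness of the high and low hierarchies, and Yang \cite{yang} studied the induction needed for a general framework of $0^{(n)}$-arguments. As far as we know, however, the strength of the classical $0'''$-theorems on the ordering of the c.e.\ degrees has remained open.

We solve this problem for the nonbounding theorem of Lachlan \cite{lachlan79}, which serves as the model $0'''$-argument in \cite[Chapter XIV]{soare}. The results on splitting and minimal pairs suggest that it should be equivalent to $\IS_3$ over $\BS_3$. In fact, it lies strictly between the two schemes. Our main result, Theorem \ref{thm:main}, says that over $\BS_3$ it is equivalent to the existence of a $\Sigma_3$-set that is not $\Delta_3$ but has all its bounded initial segments coded.

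Section \ref{sec:prelim} contains the background. In Section \ref{sec:cuts}, we relate the existence of such a set to a coding property of $\Sigma_3$-definable cuts, which we call richness.

In Section \ref{sec:nb}, we give a new proof of the nonbounding theorem. The usual proof shows by induction that each requirement is restarted only finitely often along the true path. We replace that induction by a permitting argument carried out along the true path.

In Section \ref{sec:mp}, we show that if there is a rich cut, then every nonzero c.e.\ degree bounds a minimal pair. The point is that the relevant information about the timing of an enumeration is a relation on the cut. This relation is coded, so a computable construction can use it as a parameter. Section \ref{sec:strength} combines the two directions.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{hp,kaye} for fragments of arithmetic and to \cite{soare} for c.e.\ sets. Throughout, $M$ is a model of $\BS_3$, hence of $\IS_2$, and definitions may use parameters. Numbers, stages and strings are those of $M$. The standard cut is denoted by $\omega$.

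A set is \emph{$M$-finite} if it is coded by an element of $M$. A set $X$ is \emph{regular} if $X\res x=X\cap[0,x)$ is $M$-finite for each $x$. We use the following standard facts freely. All $\Sigma_2$- and $\Pi_2$-sets are regular. The class $\Sigma_3$ is closed under bounded quantification, and a $\Sigma_3$-definable function with $M$-finite domain is $M$-finite. If each of boundedly many $\Sigma_1$ events can happen at most once, then after some stage none of them happens.

A set is \emph{c.e.} if it is $\Sigma_1$ and \emph{computable} if it is $\Delta_1$. The symbols $W_e,\varphi_e,\Phi_e$ have their usual meaning. A computation at stage $s$ only queries numbers below $s$. If $A$ is c.e.\ and $\Phi^A$ is total, then by $\BS_2$ the computations on any bounded set of inputs are all final from some stage on. So the pointwise and setwise versions of Turing reducibility agree for c.e.\ sets, and we write $\le_T$ for both.

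Noncomputable c.e.\ sets $B,C$ form a \emph{minimal pair} if every c.e.\ set reducible to both is computable. Let $\NB$ be the sentence: ``there is a noncomputable c.e.\ set $A$ such that no $B,C\le_T A$ form a minimal pair''.

A \emph{cut} is a nonempty initial segment closed under successor. A proper $\Sigma_3$-definable cut, or \emph{$\Sigma_3$-cut} for short, exists exactly if $\IS_3$ fails. Let $I=\{i:\exists w\,\theta(i,w)\}$ be such a cut, with $\theta\in\Pi_2$. Then
\[g(i)=i+\min\{v:\forall i'\le i\ \exists w\le v\ \theta(i',w)\}\]
is a strictly increasing $\Sigma_3$-definable function on $I$. Its range is cofinal in $M$, since otherwise $I$ would be $\Pi_2$. A subset of $I$ is \emph{coded} if it is the intersection of $I$ with an $M$-finite set. For nonstandard $M$, the coded subsets of $\omega$ form the \emph{standard system} $\SSy(M)$, which is a Scott set.

We need the Chong--Mourad coding lemma, in the form given in \cite[Section 2]{kky}.

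\begin{lemma}[\cite{cm90}]\label{lem:cm}
If $X,Y$ are disjoint bounded $\Sigma_3$-sets, then there is an $M$-finite set $F$ such that $F\cap(X\cup Y)=X$.
\end{lemma}

Both our constructions take place on the tree of binary strings, or \emph{nodes}. The successors of $\sigma$ are $\sigma0$ and $\sigma1$, and $\sigma$ \emph{has outcome $i$ along} $\tau$ if $\sigma i\subseteq\tau$. Extensions of $\sigma0$ are \emph{to the left} of extensions of $\sigma1$.

\begin{lemma}\label{lem:tp}
Let $(\delta_s)$ be a computable sequence of nodes, and let $U$ consist of the nodes extended by $\delta_s$ for unboundedly many $s$. Assume that $U$ has no maximal node. Then $U$ has a leftmost node of each length, and these nodes form a $\Sigma_3$-definable path $\Lambda$. For each $\sigma\in\Lambda$, the set of $s$ such that $\delta_s$ is to the left of $\sigma$ is bounded.
\end{lemma}
\begin{proof}
The tree $U$ is $\Pi_2$, so its restriction to any bounded set of lengths is $M$-finite. This gives the leftmost nodes, which cohere because $U$ has no maximal node. A node $\sigma$ is in $\Lambda$ exactly if $\sigma\in U$ and $\tau0\notin U$ whenever $\tau1\subseteq\sigma$. This is a $\Sigma_3$ condition, and the last claim follows from it by $\BS_2$.
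\end{proof}

We call $\Lambda$ the \emph{true path}. In each construction, $\delta_s$ is obtained by a walk from the root. A \emph{test node} $\sigma$ for a statement $\forall y\,\exists v\,\chi(y,v)$, with $\chi$ bounded, behaves as follows when visited at stage $s$. Let $r$ be the last stage at which the walk moved from $\sigma$ to $\sigma0$, or $0$ if there is none. The walk moves to $\sigma0$ if $\forall y\le r\,\exists v\le s\,\chi(y,v)$, and to $\sigma1$ otherwise. A test node visited unboundedly often moves to $\sigma0$ unboundedly often exactly if its statement is true.

\section{Regular sets and cuts}\label{sec:cuts}

In this section, we introduce the two properties that govern $\NB$.

\begin{definition}
$\Reg$ is the sentence ``there is a regular $\Sigma_3$-set that is not $\Delta_3$''.

A $\Sigma_3$-cut $I$ is \emph{rich} if every cofinal $L\subseteq I$ such that $I\setminus L$ is $\Sigma_3$ has a coded subset that is cofinal in $I$.
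\end{definition}

Let $I$ be a $\Sigma_3$-cut, and let $L\subseteq I$ satisfy $I\setminus L=\{k:\exists w\,\psi(k,w)\}$ with $\psi\in\Pi_2$. The relation $\exists w\le g(j)\,\psi(k,w)$ on $I\times I$ is $\Sigma_3$, and so is its complement in $I\times I$. By Lemma \ref{lem:cm}, there is an $M$-finite $F$ such that
\begin{equation}\label{eq:L}
L=\{k\in I:\forall j\in I\ (k,j)\notin F\}.
\end{equation}

\begin{lemma}\label{lem:notrich}
If some $\Sigma_3$-cut is not rich, then $\Reg$ holds.
\end{lemma}
\begin{proof}
Let $L$ witness that $I$ is not rich. Take $F$ as in (\ref{eq:L}) and $a>I$. For $k\le a$, let $\ell(k)$ be the least $j<a$ with $(k,j)\in F$, or $a$ if there is none. The function $\ell$ is $M$-finite, and $L=\{k\in I:\ell(k)>I\}$. Put
\[P=\{k\in I:\ell(k')\le\ell(k)\textrm{ for all }k'\in I\textrm{ with }k'>k\}.\]
Then $I\setminus P$ is $\Sigma_3$, and $P\subseteq L$ because $L$ is cofinal.

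For any $k\in L$, the set $\{k'\in I:\ell(k')\ge\ell(k)\}$ is a coded subset of $L$, so it is bounded by some $b\in I$. A point of $[k,b]$ at which $\ell$ is largest belongs to $P$. Hence $P$ is cofinal in $I$. If $k<p\in P$, then $k\in P$ exactly if $\ell(k')\le\ell(k)$ for all $k'\in(k,p]$. Thus $P\res p$ is $M$-finite for each $p\in P$.

It follows that the $\Sigma_3$-set $Z=g[I\setminus P]$ is regular. If $Z$ were $\Delta_3$, then $P$ would be $\Sigma_3$, and hence coded by Lemma \ref{lem:cm}. This would contradict the choice of $L$.
\end{proof}

\begin{lemma}\label{lem:omega}
If $\omega$ is a $\Sigma_3$-cut, then it is rich exactly if $\SSy(M)$ is closed under the jump.
\end{lemma}
\begin{proof}
If $\SSy(M)$ is closed under the jump, then every set of the form (\ref{eq:L}) is itself coded. Conversely, assume that $\omega$ is rich and let $X\in\SSy(M)$. Let $h\le_T X$ enumerate $X'$ without repetitions. The set
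\[L=\{k\in\omega:h(k')>h(k)\textrm{ for all }k'\in\omega\textrm{ with }k'>k\}\]
is infinite, and $\omega\setminus L$ is $\Sigma_3$ in $M$ because $h$ is coded. Take an infinite $H\subseteq L$ in $\SSy(M)$. Then $X'\le_T X\oplus H$, so $X'\in\SSy(M)$.
\end{proof}

\section{Nonbounding from a regular set}\label{sec:nb}

\begin{theorem}\label{thm:nb}
$\BS_3+\Reg$ proves $\NB$.
\end{theorem}

Fix a regular set $Z=\{z:\exists w\,\theta(z,w)\}$, with $\theta\in\Pi_2$, that is not $\Delta_3$. List all quadruples $(B,C,\Phi,\Psi)$ of two c.e.\ sets and two functionals effectively, so that each occurs unboundedly often.

We build $A$ using the gaps and links of the classical proof \cite{lachlan79,soare}, but we arrange them differently. A strategy for a quadruple is opened at one node and gets at most one opportunity, on any path, to show that $B$ or $C$ is computable. The opportunity arises when a small number appears to enter $Z$. We will see that if all such opportunities come too early, then $Z$ is $\Delta_3$.

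\paragraph{The tree.} Along each path, the nodes are divided into consecutive blocks, and we maintain a stack of nodes. The stack is initially empty, and its positions are numbered from the bottom, starting with $0$. Block $n=\tuple{z,w}$ consists of the following nodes, in order.
\begin{enumerate}[(1)]
\item A test node for ``$\varphi_n$ is total''.
\item A test node for $\theta(z,w)$. If it has outcome $0$ and $z$ has not been announced in an earlier block, then $z$ is \emph{announced} in this block.
\item A \emph{positive node} for $W_n$.
\item An \emph{opening node}, which is put on top of the stack. If its position is $d$, it works for the $d$-th quadruple.
\item If $z$ is announced in this block, one \emph{closing node} for each stack entry in a position $\ge z$, from the top down. Each closing node \emph{closes} its entry and removes it from the stack.
\end{enumerate}
The role of a node is computable from the node. Block $n$ has at most $n+5$ nodes, so every path passes through all blocks.

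An opening node $\tau$ is \emph{open at} $\sigma$ if $\tau\subsetneq\sigma$ and no $\beta\subsetneq\sigma$ closes $\tau$. The use of a stack ensures the following.
\begin{equation}\label{eq:nest}
\textrm{If $\beta$ closes $\tau$ and $\tau\subseteq\tau'\subsetneq\beta\subsetneq\sigma$, then $\tau'$ is not open at $\sigma$.}
\end{equation}
A node $\beta$ closing $\tau$ is \emph{active} if $\tau0\subseteq\beta$. During the construction, $\tau$ may carry a \emph{link}. A link has a numerical \emph{bound} and a \emph{target}, which is $\beta0$ or $\beta1$ for some active $\beta$ closing $\tau$.

\paragraph{The construction.} Let $A_s$ be the set enumerated before stage $s$. The walk of stage $s$ starts at the root. If it reaches a node of length $s$, it stops, and that node is $\delta_s$. Any shorter node that it reaches is \emph{visited}. Test nodes behave as in Section \ref{sec:prelim}. The other rules are as follows.

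\emph{A positive node $\sigma$ for $W_n$.} Suppose $\sigma$ has never put a number into $A$. If it has no follower, it appoints $\tuple{s,\sigma}\ge s$ as its follower. If it has a follower in $W_{n,s}$, it puts that follower into $A$. In all cases, move to $\sigma0$.

\emph{An opening node $\tau$ for $(B,C,\Phi,\Psi)$.} Let $r$ be the previous $\tau$-expansionary stage, or $0$ if there is none. The stage $s$ is \emph{$\tau$-expansionary} if $\Phi_s^{A_s}(y)=B_s(y)$ and $\Psi_s^{A_s}(y)=C_s(y)$ for all $y\le r$. If it is not, move to $\tau1$. If it is, and $\tau$ has no link, move to $\tau0$. Otherwise $\tau$ \emph{uses} its link, which has some target $\beta i$ and bound $x$:
\begin{itemize}
\item if $i=1$ and $B_r\res x\ne B_s\res x$, change the target to $\beta0$ and jump to $\beta0$, without visiting the nodes in between;
\item otherwise, delete the link and stop the walk, putting $\delta_s=\beta i$.
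\end{itemize}

\emph{A node $\beta$ closing $\tau$.} If $\beta$ is active, give $\tau$ a link with target $\beta1$. Its bound is the largest $x\le s$ such that $\varphi_{j,s}(x'){\downarrow}<s$ whenever $0<x'\le x$ and the test for the totality of $\varphi_j$ has outcome $0$ along $\beta$. In all cases, move to $\beta1$.

At the end of the stage, cancel the followers of all nodes to the right of $\delta_s$.

\begin{lemma}\label{lem:links}
\begin{enumerate}[(a)]
\item\label{it:open} If $\sigma$ is visited at stage $s$ and $\tau$ is open at $\sigma$, then $\tau$ is visited at $s$ and does not use a link. In particular, links of $\tau$ are created only at $\tau$-expansionary stages at which $\tau$ has no link.
\item\label{it:gap} Let $\beta$ be an active node closing $\tau$. Whenever a node extending $\beta i$ is visited, $\tau$ has a link with target $\beta i$.
\end{enumerate}
\end{lemma}
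\begin{proof}
If \ref{it:open} fails, then the walk jumps from some $\tau'$ to some $\beta'0$, where $\beta'$ closes $\tau'$ and $\tau'\subseteq\tau\subsetneq\beta'\subsetneq\sigma$. This contradicts (\ref{eq:nest}).

We prove \ref{it:gap} by induction on the stage $s$. Consider the step that takes the walk from an initial segment of $\beta$ to an extension of $\beta i$. If it is the move from $\beta$ to $\beta1$ or the jump from $\tau$ to $\beta0$, we are done. Otherwise it is a jump from some $\tau'\subsetneq\beta$ to some $\beta'0$ with $\beta i\subseteq\beta'$. Since $\tau'$ is open at $\beta'$, (\ref{eq:nest}) gives $\tau'\subsetneq\tau$. So $\tau'$ is open at $\tau$, and $\tau'0\subseteq\tau$.

The link of $\tau'$ was created at an earlier visit to $\beta'$. By the inductive hypothesis, $\tau$ then had a link with target $\beta i$. Since that time $\tau'$ has had a link, so by \ref{it:open} the node $\tau$ has not been visited. Hence its link is unchanged.
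\end{proof}

\begin{lemma}\label{lem:visits}
If $\sigma\subseteq\delta_s$ for unboundedly many $s$, then $\sigma$ is visited unboundedly often.
\end{lemma}
\begin{proof}
Suppose that $\sigma$ is not visited after stage $s_0>|\sigma|$. Give a link of $\tau$ with target $\beta i$ the weight $(i+1)3^{|\tau|}$ if $\tau\subsetneq\sigma\subseteq\beta i$, and weight $0$ otherwise. Consider a stage $s>s_0$. Every target assigned at stage $s$ is an initial segment of $\delta_s$. So if $\sigma\not\subseteq\delta_s$, the total weight of the links does not increase.

If $\sigma\subseteq\delta_s$, then the last visited node $\tau\subsetneq\sigma$ uses a link, with target $\beta i$ say. Targets assigned earlier in the stage are initial segments of $\tau$ and contribute nothing. If the walk stops, a link of positive weight is deleted. If it jumps to $\beta0$, then $\beta0$ is visited, so $\sigma\subseteq\beta$ and the weight of the link drops by $3^{|\tau|}$. By (\ref{eq:nest}), links of positive weight created later in the stage belong to proper initial segments of $\tau$. Together they weigh at most $\sum_{l<|\tau|}2\cdot3^l<3^{|\tau|}$. In either case the total weight decreases.

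By $\IS_1$, the total weight after $s_0$ attains a least value. From then on, $\sigma\not\subseteq\delta_s$.
\end{proof}

Every node visited at stage $s$ is a proper initial segment of $\delta_s$. So Lemma \ref{lem:tp} applies and gives a true path $\Lambda$. All its nodes are visited unboundedly often, and its tests have the correct outcomes.

The set $A$ is not computable. Indeed, let $\sigma\in\Lambda$ be the positive node for $W_n$. If $\sigma$ puts a number into $A$, then $A\cap W_n\ne\emptyset$. Otherwise $\sigma$ eventually has a permanent follower, which is in neither set.

Let $\tau\in\Lambda$ work for $(B,C,\Phi,\Psi)$, where $\Phi^A=B$ and $\Psi^A=C$. There are unboundedly many $\tau$-expansionary stages, so $\tau0\in\Lambda$. Say that a \emph{double change below $x$ ends at $t$} if there are consecutive $\tau$-expansionary stages $r<s<t$ with
\[B_r\res x\ne B_s\res x\quad\textrm{and}\quad C_s\res x\ne C_t\res x.\]
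Say that $j$ \emph{controls} $\tau$ if $\varphi_j$ is total and, for each $x$, no double change below $x$ ends after $\varphi_j(x)$. This is a $\Pi_2$ property of $j$ and $\tau$.

\begin{lemma}\label{lem:gaps}
Let $\tau$ be as above, and let $j$ control $\tau$. If $\tau$ is closed on $\Lambda$ in a block later than block $j$, then $B$ or $C$ is computable.
\end{lemma}
\begin{proof}
Let $\beta$ close $\tau$, with $\beta i\in\Lambda$. Put $X=B$ if $i=1$ and $X=C$ if $i=0$. A \emph{gap} is an interval $[r,s]$ such that a link of $\tau$ receives the target $\beta i$ at stage $r$, and $s$ is the next $\tau$-expansionary stage. Both ends of a gap are $\tau$-expansionary. The bound of the gap is the bound of that link.

By Lemma \ref{lem:links}\ref{it:gap}, there are unboundedly many gaps. Their bounds are nondecreasing, and they are unbounded because the tests along $\beta$ are correct. Choose $s_0$ after which $\delta_s$ is never to the left of $\beta i$ and no initial segment of $\beta$ puts a number into $A$. Consider a gap $[r,s]$ with $r>s_0$ and bound $x>0$, and let $r'$ be the beginning of the next gap.

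First, $X_r\res x=X_s\res x$. For $i=1$, a change would cause a jump to $\beta0$, which is to the left of $\beta1$. For $i=0$, a change would complete a double change below $x$ ending at $s$. This is impossible, since $\varphi_j(x)<r$ by the definition of the bound. In both cases, the link is deleted at $s$ and $\delta_s=\beta i$.

Second, no number below $s$ enters $A$ at a stage in $[s,r')$. Nodes extending $\beta i$ are not visited at these stages, by Lemma \ref{lem:links}\ref{it:gap}. Nodes to the right of $\beta i$ are not visited at $s$ and lose their followers at the end of that stage. The remaining nodes are excluded by the choice of $s_0$. So the computations of $X\res x$ from $A$ that exist at stage $s$ still exist at $r'$. As $r'$ is $\tau$-expansionary, $X_{r'}\res x=X_s\res x$.

By induction over the later gaps, $X\res x=X_r\res x$. Thus we can compute $X(y)$ by waiting for a gap that begins after $s_0$ and has bound above $y$.
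\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nb}]
Suppose that $B=\Phi^A$ and $C=\Psi^A$ form a minimal pair. Call an opening node \emph{relevant} if it works for a fixed index of this quadruple.

Each relevant $\tau\in\Lambda$ is controlled by some $j$. To see this, let $D$ be the c.e.\ set of pairs $\tuple{x,t}$ such that some double change below $x$ ends after $t$. Either of the oracles $B,C$ can find a stage after which it does not change below $x$, and no double change below $x$ ends more than two $\tau$-expansionary stages later. So $D\le_T B,C$, and $D$ is computable. Any index of the total function $x\mapsto\min\{t:\tuple{x,t}\notin D\}$ controls $\tau$.

We claim that $z\notin Z$ exactly if there are $\sigma,\tau,j$ such that:
\begin{enumerate}[(i)]
\item $\sigma\in\Lambda$ is the first node of a block later than block $j$, and $z$ is not announced along $\sigma$;
\item $\tau$ is relevant, is open at $\sigma$, has position $\ge z$, and is controlled by $j$.
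\end{enumerate}
Suppose these conditions hold and $z\in Z$. Then $z$ is announced on $\Lambda$ beyond $\sigma$, and $\tau$ is closed by the end of the block in which this happens. This contradicts Lemma \ref{lem:gaps}.

Conversely, let $z\notin Z$, and choose $d\ge z$ such that nodes in position $d$ are relevant. Since $Z\cap[0,d]$ is $M$-finite, $\BS_3$ gives $n$ such that all its elements are announced on $\Lambda$ before block $n$. From block $n$ on, no entry in a position $\le d$ is removed from the stack, while each block adds an entry. So position $d$ is eventually filled by a node $\tau$ that is never closed on $\Lambda$. Choose $j$ controlling $\tau$ and then a sufficiently long $\sigma$.

The claim gives a $\Sigma_3$ definition of the complement of $Z$, a contradiction.
\end{proof}

\section{Minimal pairs from a rich cut}\label{sec:mp}

\begin{theorem}\label{thm:mp}
If $M$ has a rich $\Sigma_3$-cut, then every noncomputable c.e.\ set in $M$ bounds a minimal pair.
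\end{theorem}

Fix a rich cut $I=\{i:\exists w\,\theta(i,w)\}$, with $\theta\in\Pi_2$, and an enumeration of a noncomputable c.e.\ set $A$.

As in the minimal pair construction of Lachlan \cite{lachlan66} and Yates \cite{yates}, after injuring one of two equal computations we must wait for it to recover. The difficulty is that $A$ might give useful permissions only during these waits. We therefore run many attempts at once, each with its own rule for when to wait. Afterwards, we use Lemma \ref{lem:cm} to find a rule that suits $A$.

\paragraph{The tree.} This time the role of a node $\sigma$ depends on its length.
\begin{itemize}
\item If $|\sigma|=4\tuple{m,u}$, then $\sigma$ is a \emph{clock}, and we read $m$ as the code of an $M$-finite function. Each clock enumerates its own pair of sets $B^0,B^1$.
\item If $|\sigma|=4\tuple{i,w}+1$, then $\sigma$ is a test node for $\theta(i,w)$.
\item If $|\sigma|=4\tuple{c,\tuple{e,e'}}+2$, then $\sigma$ is an \emph{agreement node} of the clock $\sigma\res4c$, for $\Phi_e$ and $\Phi_{e'}$.
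\item If $|\sigma|=4\tuple{c,2e+b}+3$ with $b\le1$, then $\sigma$ is a \emph{positive node} of the clock $\sigma\res4c$, for $B^b$ and $W_e$.
\end{itemize}
A positive node is \emph{idle} if it extends $\eta0$ for some positive node $\eta$ of the same clock.

The \emph{rank} $\rho(\sigma)$ is the largest $i$ such that a test for some $\theta(i,w)$ has outcome $0$ along $\sigma$, or $0$ if there is none. For $k\le\rho(\sigma)$, let $\sigma[k]$ be the shortest initial segment of $\sigma$ of rank at least $k$.

A \emph{$\sigma$-stage} is a stage at which $\sigma$ is visited. Let $\last(\sigma,t)$ be the greatest $\sigma$-stage strictly below $t$, or $0$ if there is none.

\paragraph{The construction.} Stage $t$ has three steps.

\emph{Step 1.} For each $y$ entering $A$ at stage $t$ and each $u$ with $y<u<t$, cancel the followers of all nodes to the right of $\delta_u$.

\emph{Step 2.} Walk from the root, visiting nodes of lengths $0,\ldots,t$ and ending at a node $\delta_t$ of length $t+1$. Test nodes behave as before. The other rules are as follows.

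\emph{An agreement node $\nu$.} Let $r$ be the last stage at which the walk moved to $\nu0$, or $0$ if there is none. Move to $\nu0$ if, with the current sets of the clock of $\nu$, we have $\Phi_{e,t}^{B^0}(y){\downarrow}=\Phi_{e',t}^{B^1}(y){\downarrow}$ for all $y\le r$. Otherwise move to $\nu1$.

\emph{A positive node $\eta$.} If $\eta$ is not idle, has not acted, and all its uncancelled followers are in $W_{e,t}$, then appoint $t$ as an additional follower of $\eta$ and move to $\eta0$. Otherwise move to $\eta1$.

\emph{A clock $\gamma$ with function $m$.} Let $\eta$ be any positive node of $\gamma$, for $B^b$ and $W_e$ say. An uncancelled follower $x$ of $\eta$ is \emph{eligible} if:
\begin{enumerate}[(E1)]
\item $\eta$ has not acted and $x\in W_{e,t}$;
\item some $y<x$ entered $A$ at a stage in $(\last(\gamma,t),t]$;
\item for each $k$ in the domain of $m$ with $k\le m(k)\le\rho(\eta)$, the clock $\gamma$ has enumerated no number below $\last(\eta[m(k)],t)$ at a stage in $(\last(\eta[k],t),t)$.
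\end{enumerate}
If there are eligible followers, $\gamma$ enumerates the least one into the corresponding $B^b$. The node owning it \emph{acts}, and all larger followers of positive nodes of $\gamma$ are cancelled. In all cases, move to $\gamma0$.

\emph{Step 3.} Cancel the followers of all nodes to the right of $\delta_t$.

\medskip
Note that a clock makes its enumeration before its agreement and positive nodes are visited. Also, a number is a follower of at most one positive node of a given clock.

\paragraph{Choosing a clock.} Let $\Lambda$ be the true path given by Lemma \ref{lem:tp}. Its tests are correct, so the ranks of its nodes form a cofinal subset of $I$. For $k\in I$, let $\alpha_k$ be the shortest node on $\Lambda$ of rank at least $k$. The map $k\mapsto\alpha_k$ is $\Sigma_3$-definable. Its range is cofinal in $\Lambda$, since $\sigma\subsetneq\alpha_{\rho(\sigma)+1}$ for $\sigma\in\Lambda$.

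For a stage $t$, write $t_k=\last(\alpha_k,t)$, so that $t_0\ge t_1\ge\cdots$. For $n\in I$, put
\[E^n_t=\{(k,j)\in[0,n)^2:\textrm{some $y<t_j$ enters $A$ at a stage in }(t_{k+1},t_k]\}.\]
This $M$-finite set can be computed from $t$, $n$ and $\alpha_n$. Call $t$ \emph{$n$-late} if some $y$ enters $A$ at stage $t$ and satisfies $t>\varphi_i(y)$ for all total $\varphi_i$ with $i<|\alpha_n|$. These indices $i$ form an $M$-finite set, so the maximum of the corresponding functions is total and computable. Since $A$ is not computable, $n$-late stages exist.

\begin{lemma}\label{lem:pattern}
There is an $M$-finite set $E$ such that for each $n\in I$ some $n$-late stage $t$ satisfies $E^n_t=E\cap[0,n)^2$.
\end{lemma}
\begin{proof}
Let $X$ be the bounded set of all pairs $(n,R)$, where $n\in I$ and $R$ is an $M$-finite subset of $[0,n)^2$. Let $T$ consist of the pairs $(n,E^n_t)$ with $t$ an $n$-late stage. The node $\alpha_n$ and the set of total indices below $|\alpha_n|$ are $\Sigma_3$-definable functions of $n\in I$. Given these two objects, $(n,R)\in T$ is a $\Sigma_1$ condition. So both $T$ and $X\setminus T$ are $\Sigma_3$, and Lemma \ref{lem:cm} gives an $M$-finite $F$ with $F\cap X=T$.

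An $n$-late stage is $n'$-late for all $n'\le n$. Hence every $n\in I$ satisfies
\[\exists R\subseteq[0,n)^2\ \forall n'\le n\ \ (n',R\cap[0,n')^2)\in F.\]
By overspill, so does some $n>I$. Let $E$ be a witness $R$ for that $n$.
\end{proof}

Fix such an $E$, and let $L=\{k\in I:\forall j\in I\ (k,j)\in E\}$. Then $I\setminus L$ is $\Sigma_3$. We define $k_0\in I$ and $m\colon I\to I$ by cases.

\emph{Case 1: $L$ is not cofinal in $I$.} Take $k_0\in I$ above all elements of $L$. For $k\in I$ with $k\ge k_0$, let $j(k)\in I$ be least such that $(k,j(k))\notin E$. Put
\[m(k)=\max\big(\{k+1\}\cup\{j(k'):k_0\le k'\le k\}\big).\]

\emph{Case 2: $L$ is cofinal in $I$.} Since $I$ is rich, there is a coded $H\subseteq L$ cofinal in $I$. Put $k_0=0$ and
\[m(k)=1+\min\{h\in H:h\ge k\}.\]

In both cases, $k<m(k)\in I$ for all $k\in I$, and $m$ is the restriction of an $M$-finite function. Fix a clock $\gamma\in\Lambda$ that has this function and extends $\alpha_{k_0}$. From now on, the sets $B^0,B^1$, the followers, and the positive and agreement nodes are those of $\gamma$.

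We have $B^0,B^1\le_T A$. Indeed, if $A\res x$ does not change after stage $v$, then by (E2) the number $x$ cannot be enumerated after the first $\gamma$-stage above $v$.

Say that $\sigma\in\Lambda$ is \emph{settled at} $s_0$ if, at stages $t\ge s_0$, the node $\delta_t$ is never to the left of $\sigma$, and no node that is to the left of $\sigma$ or is a proper initial segment of $\sigma$ acts. Such an $s_0$ exists, because only boundedly many nodes to the left of $\sigma$ are ever visited and each node acts at most once.

\begin{lemma}\label{lem:meet}
If $\Phi_e^{B^0}=\Phi_{e'}^{B^1}=f$ is total, then $f$ is computable.
\end{lemma}
\begin{proof}
Let $\nu\in\Lambda$ be the agreement node for $\Phi_e,\Phi_{e'}$. Then $\nu0\in\Lambda$. Take $k\in I$ with $\nu0\subseteq\alpha_k$, put $l=m(k)$, and let $\alpha_l$ be settled at $s_0$.

Given $y$, let $s$ be the second $\alpha_l$-stage above $\max(y,s_0)$. At the end of each $\alpha_k$-stage $u\ge s$, the two computations on input $y$ converge and agree. Let $v$ be their value at $s$. We show that $f(y)=v$.

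First observe that if $s\le u<u'$ and $u,u'$ are consecutive $\alpha_k$-stages, then at most one number below $s$ is enumerated during $(u,u']$. Such a number survived Step 3 of stage $s$, so its node $\eta$ is not to the right of $\alpha_l$. By the choice of $s_0$, it follows that $\eta\supseteq\alpha_l$. Thus $\eta[k]=\alpha_k$ and $\eta[l]=\alpha_l$. Since $\last(\alpha_l,t)\ge s$ for $t>s$, the later of two such enumerations would violate (E3).

Now we prove the following by $\Pi_1$ induction on the $\alpha_k$-stages $u\ge s$:
\begin{quote}
at the end of stage $u$, both computations have value $v$, and every number that they query and that is enumerated after $u$ is below $s$.
\end{quote}
This is clear for $u=s$. Assume it for $u$, and let $u'$ be the next $\alpha_k$-stage. If no number below $s$ is enumerated during $(u,u']$, then both computations survive and we are done. Otherwise exactly one such number is enumerated, at stage $t$ say. It enters only one of the two sets, so one computation survives, and the common value at $u'$ is again $v$.

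The computations at $u'$ only query numbers below $u'$. So it remains to check that no follower $x\in[s,u')$ is enumerated after $u'$. If $x<t$, then $x$ is cancelled by stage $t$. If $x\ge t$, then $x$ is not an $\alpha_k$-stage, so its node does not extend $\alpha_k$. If that node is to the right of $\alpha_k$, then $x$ is cancelled by the end of stage $u'$. Otherwise the node does not act after $s_0$.
\end{proof}

The next lemma is where the choice of $m$ matters. In Case 1, the enumerations that could block a late permission are never permitted by $A$. In Case 2, they are prevented by an earlier change in $A$, through Step 1.

\begin{lemma}\label{lem:positive}
Every positive node on $\Lambda$ has outcome $1$ along $\Lambda$.
\end{lemma}
\begin{proof}
Suppose that $\eta0\in\Lambda$, where $\eta$ is a positive node for $B^b$ and $W_e$. Then $\eta$ never acts and appoints unboundedly many followers. Let $\eta0$ be settled at $s_0$, and take $s_1\ge s_0$ after which no number below $s_0$ enters $A$. Positive nodes extending $\eta0$ are idle, so
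\begin{equation}\label{eq:right}
\textrm{every node that acts after $s_0$ is to the right of $\eta0$.}
\end{equation}
Let $x>s_1$ be a follower of $\eta$. By (\ref{eq:right}) and Step 3 of stage $x$,
\begin{equation}\label{eq:small}
\textrm{no number $x'\le x$ is enumerated after stage $x$.}
\end{equation}
So $x$ is never cancelled by $\gamma$. By the choice of $s_0$ and $s_1$, it is not cancelled in Step 1 or Step 3 either. As $\eta$ later appoints another follower, $x\in W_e$.

Put $q=\rho(\eta)+1$, so that $\eta0\subseteq\alpha_q$. Let $h(y)$ be the least $r$ such that there is an $\alpha_q$-stage in $(s_1,r)$ and $\eta$ has a follower $x\in W_{e,r}$ with $\max(y,s_1)<x<r$. The function $h$ is total and computable. Take $n\in I$ such that $n>q$ and $h$ has an index below $|\alpha_n|$.

Let $t$ be given by Lemma \ref{lem:pattern} for this $n$. Some $y$ with $h(y)<t$ enters $A$ at $t$. So $t_q>s_1$, and $\eta$ has a follower $x\in W_{e,t}$ with $\max(y,s_1)<x<t$. Let $t^*$ be the first $\gamma$-stage $\ge t$. At $t^*$, the follower $x$ satisfies (E1) and (E2). By (\ref{eq:small}) it is not eligible, so (E3) fails. That is, for some $k$ with $l=m(k)<q$, a number $x'<\last(\alpha_l,t^*)$ was enumerated at a stage $u\in(\last(\alpha_k,t^*),t^*)$.

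The stage $u$ is a $\gamma$-stage but not an $\alpha_k$-stage, so $\gamma\subsetneq\alpha_k\subseteq\alpha_l$. Hence all $\alpha_k$-stages and $\alpha_l$-stages are $\gamma$-stages. There are no $\gamma$-stages in $[t,t^*)$, so
\[t_k<u<t\qquad\textrm{and}\qquad x'<t_l.\]

Assume that we are in Case 1. From $\alpha_{k_0}\subseteq\gamma\subsetneq\alpha_k$ we get $k_0<k$ and $t_k\le\last(\gamma,u)<u\le t_{k_0}$. By (E2) for $x'$, some $y'<x'$ entered $A$ at a stage in $(t_k,t_{k_0}]$. That stage lies in $(t_{k'+1},t_{k'}]$ for some $k'$ with $k_0\le k'<k$. Since $j(k')\le l$, we have $y'<t_l\le t_{j(k')}$. Thus $(k',j(k'))\in E^n_t\subseteq E$, contrary to the definition of $j(k')$.

Assume that we are in Case 2. Then $k\le l-1\in L$, so $(l-1,q)\in E\cap[0,n)^2=E^n_t$. Hence some $y'$ enters $A$ at a stage $w$ with
\[y'<t_q\le t_l<w\le t_{l-1}\le t_k<u.\]
We have $\eta0\subseteq\delta_{t_q}$, so Step 1 of stage $w$ cancels the followers of all nodes to the right of $\eta0$. The follower $x'<w$ had already been appointed, and by (\ref{eq:right}) it belongs to such a node. So it could not have been enumerated at $u$.
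\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mp}]
It remains to show that $B^0$ and $B^1$ are noncomputable. Let $\eta\in\Lambda$ be the positive node for $B^b$ and $W_e$. If $\eta$ acts, then $B^b\cap W_e\ne\emptyset$. Suppose it does not. By Lemma \ref{lem:positive}, $\eta$ is not idle and appoints only boundedly many followers. Consider a visit to $\eta$ after all these have been appointed and all those in $W_e$ have appeared there. No follower is appointed at this visit, so some follower of $\eta$ is outside $W_e$. It is also outside $B^b$. In either case, $W_e$ is not the complement of $B^b$.
\end{proof}

\section{The strength of the nonbounding theorem}\label{sec:strength}

We can now prove the main result.

\begin{theorem}\label{thm:main}
$\BS_3$ proves $\NB\Leftrightarrow\Reg$. Moreover, if $M\models\BS_3$ and $I$ is any $\Sigma_3$-cut in $M$, then $M\models\NB$ exactly if $I$ is not rich.
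\end{theorem}
\begin{proof}
If $\IS_3$ holds, then every $\Sigma_3$-set is regular. So a universal $\Sigma_3$-set witnesses $\Reg$, and $\NB$ holds by Theorem \ref{thm:nb}.

Otherwise, let $I$ be any $\Sigma_3$-cut. By Theorem \ref{thm:mp}, $\NB$ implies that $I$ is not rich. By Lemma \ref{lem:notrich}, this implies $\Reg$, which implies $\NB$ by Theorem \ref{thm:nb}.
\end{proof}

Together with Lemma \ref{lem:omega}, this gives:

\begin{corollary}\label{cor:ssy}
Let $M$ be a nonstandard model of $\BS_3$ in which $\omega$ is $\Sigma_3$-definable. Then every nonzero c.e.\ degree of $M$ bounds a minimal pair exactly if $\SSy(M)$ is closed under the jump.
\end{corollary}

\begin{corollary}
$\BS_3+\NB$ is strictly stronger than $\BS_3$ and strictly weaker than $\IS_3$. In fact, both $\BS_3+\neg\NB$ and $\BS_3+\NB+\neg\IS_3$ are $\Pi_5$-conservative over $\BS_3$.
\end{corollary}
\begin{proof}
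We have seen that $\IS_3$ proves $\NB$, so it is enough to prove conservativity. We use a standard construction of initial segments, in the form given in \cite[Section 3]{kky}.

Let $\psi=\exists x\,\forall y\,\exists z\,\pi(x,y,z)$, with $\pi\in\Pi_2$, be consistent with $\BS_3$, and let $\mathcal S$ be a countable Scott set. By Scott's theorem \cite[Chapter 13]{kaye}, there is a nonstandard $K\models\BS_3+\psi$ with $\SSy(K)=\mathcal S$. Fix a witness $x$ for $\psi$ and a nonstandard $a>x$. In $K$, let $f(y)$ be the least $w>y$ that bounds witnesses for $\exists z\,\pi(x,y',z)$ for all $y'\le y$, and for all true $\Sigma_2$ sentences with codes at most $y$.

Let $M$ be the initial segment of $K$ determined by $\{f^n(a):n\in\omega\}$. It is $\Sigma_2$-elementary in $K$, so it satisfies $\BS_3$. It also satisfies $\psi$, and $\SSy(M)=\mathcal S$. The $\Sigma_3$ formula ``$f^n(a)$ exists'' defines $\omega$ in $M$, so $\IS_3$ fails.

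Now apply Corollary \ref{cor:ssy}. If $\mathcal S$ is the family of arithmetical sets, then $M\models\neg\NB$. If $\mathcal S$ is a Scott set consisting of low sets, which exists by the low basis theorem \cite{js}, then $M\models\NB$.
\end{proof}

\begin{remark}
By \cite{cqsy}, a model of $\BS_2+\neg\IS_2$ has no minimal pairs at all, so it satisfies $\NB$ trivially. Thus, in the presence of $\BS_2$, the nonbounding theorem can fail only if $\IS_2$ holds and $\IS_3$ does not.
\end{remark}

Our proofs use $\BS_3$ in both directions, which leaves one region to be explored.

\begin{question}
Which models of $\IS_2+\neg\BS_3$ satisfy $\NB$?
\end{question}

It is also natural to ask whether other $0'''$-theorems have the same strength.

\begin{question}
Is some classical $0'''$-theorem on the ordering of the c.e.\ degrees equivalent to $\IS_3$ over $\BS_3$?
\end{question}

\end{document}
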